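\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\setlist[enumerate]{label=\textup{(}\textit{\alph*}\textup{)},leftmargin=2.5em}

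\title[The Balian--Low classification at critical density]{The Balian--Low classification\\ for almost every lattice of critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 42B35, 46L87}
\keywords{Gabor orthonormal basis, Balian--Low theorem, modulation space, symplectically irrational lattice, noncommutative torus}

\begin{document}

\begin{abstract}
Caragea and Pfander determined which modulation spaces contain a Gabor frame window for a given lattice, leaving open the symplectically irrational lattices of covolume one. We settle this case for all lattices satisfying an explicit Diophantine condition, and hence for almost every lattice of covolume one in every dimension $d\ge2$. For finite $p$, a window in $M^p_s(\R^d)$ exists exactly when $s<\max\{2-2/p,\ d+1-2d/p\}$, and it can be chosen to generate an orthonormal basis. For $p=\infty$ the threshold is $d+1$, and only the value $s=d+1$ remains undecided. In particular, the breaking point that Caragea and Pfander ask for on $(\sqrt2\,\Z\times\frac1{\sqrt2}\Z)\times\Z^2$ equals one. The nonexistence statements hold for every lattice of covolume one.
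\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction and mathematical framework}

\section{Background and main results}

\subsection{Motivation}

A Gabor frame on a lattice of covolume one has no redundancy, and by the Balian--Low theorem its window cannot be well localized in both time and frequency. For the integer lattice, the Zak transform shows precisely how much localization is possible. Caragea and Pfander \cite{CP} recently obtained equally precise information for all lattices but one class, the symplectically irrational lattices of covolume one. In dimension $d\ge2$, this class contains almost every lattice of covolume one.

They state the missing case as \cite[Question~1.9]{CP} and single out the lattice
\begin{equation}\label{eq:test}
 \Lambda_{\sqrt2}=\bigl(\sqrt2\,\Z\times\tfrac1{\sqrt2}\Z\bigr)\times\Z^2 .
\end{equation}
For it they ask for the breaking point $b\in[0,1]$, the supremum of those $s$ for which a frame window exists in $M^2_s(\R^2)$. We answer the question for almost every lattice, up to one point of the parameter range, and we show that $b=1$.

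\subsection{Gabor frames and modulation spaces}

We use the symmetric time--frequency shifts
\[
 \pi(x,\xi)f(t)=e^{-\pi i x\cdot\xi}e^{2\pi i\xi\cdot t}f(t-x),\qquad (x,\xi)\in\R^{2d}.
\]
All lattices have full rank. For a lattice $\Lambda\subset\R^{2d}$, the Gabor system $\G(g,\Lambda)=\{\pi(\lambda)g:\lambda\in\Lambda\}$ is a \emph{frame} if $\sum_\lambda|\ip f{\pi(\lambda)g}|^2\asymp\|f\|_2^2$ on $L^2(\R^d)$. It is \emph{Parseval} if the two sides are equal. With $\phi(t)=2^{d/4}e^{-\pi|t|^2}$, a function $g$ belongs to $M^p_s(\R^d)$ if
\[
 (1+|z|)^s\ip g{\pi(z)\phi}\in L^p(\R^{2d}).
\]
For $s\ge0$, the space $M^2_s$ consists of those $g\in L^2$ for which $|x|^sg$ and $|\xi|^s\widehat g$ are square integrable.

\subsection{Diophantine lattices}

The adjoint lattice $\Lambda^\circ$ consists of all $z$ such that $\pi(z)$ commutes with $\pi(\Lambda)$. The lattice $\Lambda$ is \emph{symplectically rational} if $\Lambda\cap\Lambda^\circ$ has finite index in $\Lambda$. We consider the opposite situation. Call $\Lambda$ \emph{Diophantine} if for every $\eps>0$ there is $c_\eps>0$ such that
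\begin{equation}\label{eq:dio}
 \dist(\lambda,\Lambda^\circ)\ge c_\eps|\lambda|^{-1-\eps},\qquad \lambda\in\Lambda\setminus\{0\}.
\end{equation}
In dimension one, integer covolume implies $\Lambda\subset\Lambda^\circ$. A Diophantine lattice of integer covolume therefore has $d\ge2$.

\begin{proposition}\label{prop:generic}
Let $d\ge2$ and $c>0$. The following lattices are Diophantine.
\begin{enumerate}
\item The lattice $cG\Z^{2d}$, for Haar almost every $G\in SL_{2d}(\R)$.
\item The separable lattice $cG\Z^d\times\Z^d$, for Haar almost every $G\in SL_d(\R)$.
\item The lattice $\diag(\alpha_1,\dots,\alpha_d)\Z^d\times\Z^d$, whenever all $\alpha_i$ are real algebraic irrational numbers.
\end{enumerate}
\end{proposition}

\subsection{The modulation-space classification}

Put
\[
 s_*(p)=\begin{cases}2(1-1/p),&1\le p\le2,\\ d+1-2d/p,&2\le p\le\infty.\end{cases}
\]
This is the boundary found in \cite[Theorem~1.7]{CP} for symplectically rational lattices of covolume one. Our main result is that it also governs the generic case.

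\begin{theorem}\label{thm:main}
Let $\Lambda\subset\R^{2d}$ be a Diophantine lattice of covolume one. Let $1\le p\le\infty$ and $s\in\R$, with $(p,s)\ne(\infty,d+1)$. The following are equivalent.
\begin{enumerate}
\item Some $g\in L^2(\R^d)\cap M^p_s(\R^d)$ generates a frame $\G(g,\Lambda)$.
\item Some $g\in L^2(\R^d)\cap M^p_s(\R^d)$ generates an orthonormal basis $\G(g,\Lambda)$.
\item $s<s_*(p)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:b}
The lattice \eqref{eq:test} has a frame window in $L^2\cap M^2_s$ if and only if $s<1$. Thus $b=1$, and the endpoint is not attained. The same holds for almost every lattice of covolume one in each dimension $d\ge2$.
\end{corollary}

The obstruction needs no arithmetic hypothesis.

\begin{theorem}\label{thm:obstruction}
Let $\Lambda\subset\R^{2d}$ be any lattice of covolume one. No window in $L^2\cap M^p_s$ generates a frame on $\Lambda$ if $p<\infty$ and $s\ge s_*(p)$, or if $p=\infty$ and $s>d+1$.
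\end{theorem}

As in the rational case, two windows cover the whole existence region.

\begin{theorem}\label{thm:windows}
Let $\Lambda$ be a Diophantine lattice of covolume one. There are windows $g_{\rm sparse}$ and $g_{\rm spread}$, each generating an orthonormal basis on $\Lambda$, such that for all $1\le p\le\infty$
\[
 g_{\rm sparse}\in M^p_s\quad\text{if } s<2(1-1/p),\qquad
 g_{\rm spread}\in M^p_s\quad\text{if } s<d+1-2d/p .
\]
\end{theorem}

Theorem~\ref{thm:multi} extends the classification to $Q$ windows at covolume $Q$.

Two parts of \cite[Question~1.9]{CP} are not decided here. One is the point $(p,s)=(\infty,d+1)$. The other is existence on the null set of symplectically irrational lattices that violate \eqref{eq:dio}. We do not claim that Theorem~\ref{thm:windows} holds for those lattices.

\subsection{Plan of the paper}

An orthonormal Gabor basis is a unitary map $\ell^2(\Lambda)\to L^2(\R^d)$ that intertwines the lattice shifts. Two projections over a noncommutative torus represent these spaces. At covolume one they have equal traces but different $K$-theory classes. We show that, with shifts of size about $L$, they can be matched up to a defect of trace about $L^{-2}$, and no better.

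Section~\ref{sec:literature} reviews earlier work, and Section~\ref{sec:background} collects the tools. Part~2 bounds the defect from below and proves Theorem~\ref{thm:obstruction}.

Part~3 contains the construction. Section~\ref{sec:renorm} builds a higher-dimensional continued fraction expansion of the noncommutative torus. Section~\ref{sec:K} turns equality in $K$-theory into equivalences with quantitative bounds. Section~\ref{sec:defect} combines the two to produce the defects and to link consecutive scales. Section~\ref{sec:embed} places the defects in mutually orthogonal subspaces.

Part~4 assembles the windows, proves Proposition~\ref{prop:generic}, and treats several windows.

\section{Earlier results and relation to the literature}\label{sec:literature}

In dimension one, the sharpness of the Balian--Low theorem on the scale $M^2_s$ is shown by Benedetto--Czaja--Gadzi\'nski--Powell \cite{BCGP}. Endpoint and quantitative obstructions are due to Gautam \cite{Gautam} and Nitzan--Olsen \cite{NO}; see Kama \cite{Kama} for a recent version with a sharp constant. These results, like the rational classification in \cite{CP}, rest on the Zak transform.

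For arbitrary lattices of covolume one, Bekka \cite{Bekka} proved that an $L^2$ window exists. The separable case had been treated by Han--Wang \cite{HW}. The spaces $M^2_1$ and $M^1_0$ are excluded by \cite[Theorems~1.1 and~1.3]{CP}, the first exclusion being a consequence of \cite{GHHK,LPV}. These facts and their consequences under embeddings form the partial diagram drawn in \cite{CP} for the irrational case. In particular, the failure of the endpoint in Corollary~\ref{cor:b} was known, and the new assertion there is existence. The obstruction in Theorem~\ref{thm:obstruction} is a first Chern number, as in the localization dichotomy of Monaco--Panati--Pisante--Teufel \cite{MPPT}.

Luef \cite{Luef} identified Gabor frames with generators of Rieffel's projective modules \cite{Rieffel}. Jakobsen--Luef \cite{JL} and Enstad--Thiel--Vilalta \cite{ETV} used this identification to find regular windows at covolume less than one.

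Our construction borrows several further ideas. The action of $SO(n,n|\Z)$ by Morita equivalences is due to Rieffel--Schwarz \cite{RS} and Li \cite{Li}, and its effect on the Chern character was computed by Schwarz \cite{Schwarz}; see also \cite{EL}. We derive the formulas we need together with norm estimates. Towers of projections along a continued fraction expansion appear, for two-dimensional tori, in Elliott--Evans \cite{EE}. Section~\ref{sec:K} follows Cuntz's proof \cite{Cuntz} of the Pimsner--Voiculescu sequence while tracking degrees and matrix sizes, in the spirit of the quantitative $K$-theory of Oyono-Oyono--Yu \cite{OY}. The final assembly is an Eilenberg swindle. The use of a second window with evenly spread coefficients for $p>2$ comes from \cite{CP}, where Rudin--Shapiro phases play the role of our random signs.

\section{Time--frequency analysis and noncommutative tori}\label{sec:background}

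\subsection{Twisted convolution operators}

Put $n=2d$ and $e(t)=e^{2\pi it}$, and write $\be_a$ for standard basis vectors. For a real skew-symmetric $n\times n$ matrix $\theta$, a \emph{$\theta$-representation} is a family of unitaries with
\[
 U_kU_l=e(\tfrac12k\cdot\theta l)\,U_{k+l},\qquad k,l\in\Z^n .
\]
Adding an integer skew-symmetric matrix to $\theta$ amounts to changing the signs of some $U_k$. Define $J$ by $(x,\xi)\cdot J(x',\xi')=\xi\cdot x'-x\cdot\xi'$. Then $\pi(z)\pi(z')=e(\frac12z\cdot Jz')\pi(z+z')$. If $\Lambda=G\Z^n$, the operators $\pi(Gk)$ form a $\theta$-representation with $\theta=G^TJG$. Condition \eqref{eq:dio} becomes
\begin{equation}\label{eq:dio-theta}
 \dist(\theta k,\Z^n)\ge c_\eps|k|^{-1-\eps},\qquad k\in\Z^n\setminus\{0\},
\end{equation}
and we then call $\theta$ Diophantine.

On $\ell^2(\Z^n)$ put
\[
 \lambda_k\delta_l=e(\tfrac12k\cdot\theta l)\delta_{k+l},\qquad
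 u_k\delta_l=e(-\tfrac12k\cdot\theta l)\delta_{k+l}.
\]
The \emph{noncommutative torus} $A_\theta$ is the $C^*$-algebra generated by the $u_k$. It is universal for $(-\theta)$-representations, and its weak closure $\mathcal M_\theta$ is the commutant of the $\lambda_k$. An element $x\in\mathcal M_\theta$ has Fourier coefficients $\widehat x=x\delta_0$ and trace $\tau(x)=\widehat x(0)$. The elements with rapidly decreasing coefficients are called \emph{smooth} and form the algebra $A_\theta^\infty$. The derivations $\partial_au_k=2\pi ik_au_k$ generate a trace-preserving action of $\R^n$.

For matrices over $\mathcal M_\theta$ we write $\tr x=\sum_ax_{aa}$, $\tau(x)=\tau(\tr x)$, and $\|x\|_q=\tau(|x|^q)^{1/q}$. The operator norm is $\|x\|$. Every Fourier coefficient of $x$ is bounded by $\|x\|_1$. On $\mathcal M_\theta$ we have the Hausdorff--Young inequality $\|x\|_{p'}\le\|\widehat x\|_{\ell^p}$ for $1\le p\le2$. For $m\ge0$ and $T\ge1$ define
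\[
 \|x\|_{m,T}=\sum_{a,b}\sum_{k\in\Z^n}(1+|k|/T)^m\,|\widehat{x_{ab}}(k)| .
\]
These norms are submultiplicative and dominate $\|x\|$. Homomorphisms are applied to matrices entrywise, so they preserve direct sums. We write $1_R$ for the identity matrix of size $R$.

If $\widehat x$ is supported in $|k|\le T$, Bernstein's inequality gives $\|\partial^\beta x\|\le(2\pi T)^{|\beta|}\|x\|$. If $x=x^*$ is smooth and $f\in C^\infty(\R)$, Fourier inversion and Duhamel's formula give
\begin{equation}\label{eq:calculus}
 \|\partial^\beta x\|\le T^{|\beta|}\ \ (1\le|\beta|\le m)
 \quad\Longrightarrow\quad
 \|\partial^\beta f(x)\|\le CT^{|\beta|}\ \ (|\beta|\le m).
\end{equation}
Here $C$ depends only on $f,m,n$ and a bound for $\|x\|$.

Analysis with a Schwartz window maps $M^p_s$ into the weighted sequence space $\ell^p_s$, and synthesis maps $\ell^p_s$ into $M^p_s$. Moreover,
\begin{equation}\label{eq:embedding}
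 M^{p_0}_{s_0}\subset M^{p_1}_{s_1}\qquad\text{if }p_1<p_0\text{ and }s_0-s_1>n(1/p_1-1/p_0);
\end{equation}
see \cite[Section~12.2]{Groch}.

\subsection{Projections and the Chern character}

Let $P$ be a smooth projection of size $r$. A \emph{connection} on $P\mathcal S(\Z^n)^r$ is an $n$-tuple of operators with $[\nabla_a,\lambda_k]=2\pi ik_a\lambda_k$. The Chern character is
\[
 \ch P=\tau\Bigl(P\exp\frac1{2\pi i}\sum_{a<b}[\nabla_a,\nabla_b]\,\be_a\wedge\be_b\Bigr)\in\textstyle\bigwedge^{\rm ev}\R^n .
\]
Its component of degree zero is $\tau(P)$. For the connection $P\partial_a$, the commutators equal $P[\partial_aP,\partial_bP]$. We use the following known results.

\begin{theorem}\label{thm:external}
\leavevmode
\begin{enumerate}
\item \textup{(Connes \cite{Connes})} The Chern character does not depend on the connection and defines a homomorphism on $K_0(A_\theta)$.
\item \textup{(Elliott \cite{Elliott})} This homomorphism is injective. Its range is $\mathsf E_\theta\bigwedge^{\rm ev}\Z^n$, where $\mathsf E_\theta$ is the exponential of contraction with $\pm\theta$, the sign being fixed by the conventions. In particular, $\det\mathsf E_\theta=1$.
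\item \textup{(Pimsner--Voiculescu \cite{PV})} The inclusion into a noncommutative torus of the subalgebra generated by all but one of its generators is injective on $K_0$ and $K_1$.
\item \textup{(Rieffel \cite[Theorem~7.1]{Rieffel})} If $\theta$ has an irrational entry, then projections over $A_\theta$ with the same class in $K_0$ are Murray--von Neumann equivalent.
\end{enumerate}
\end{theorem}

An equivalence between smooth projections can be made smooth by approximation and polar decomposition.

\subsection{Heisenberg modules}

\begin{lemma}\label{lem:gauss}
Let $\Delta=G\Z^n$ with $\|G^{\pm1}\|\le R$, where $R\ge2$. There are $r\le R^C$ Schwartz windows $\varphi_1,\dots,\varphi_r$ that together generate a Parseval frame on $\Delta$, with $\sum_i\|\varphi_i\|_2^2=\covol\Delta$ and
\[
 \sup_{z_0\in\R^n}\sum_{z\in z_0+\Delta}(1+|z|)^m|\ip{\pi(z)\varphi_{i'}}{\varphi_i}|\le R^{C_m},\qquad m\ge0 .
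\]
The constants depend only on $n$ and $m$.
\end{lemma}

\begin{proof}
Choose a positive integer $M\le CR$ such that
\[
 \sum_{0\ne z\in M\Delta^\circ}e^{|z|}e^{-\pi|z|^2/2}\le\tfrac12 ,
\]
and put $c=\covol(M^{-1}\Delta)$. By Janssen's representation \cite[Chapters~7 and~9]{Groch}, the frame operator of $\G(\phi,M^{-1}\Delta)$ is $c^{-1}\sum_{z\in M\Delta^\circ}e^{-\pi|z|^2/2}\pi(z)$. The binomial series shows that the canonical Parseval window has the form
\[
 \varphi=c^{1/2}\sum_{z\in M\Delta^\circ}c_z\pi(z)\phi,\qquad\sum_z|c_z|e^{|z|}\le2 .
\]
Hence $\varphi$ is a Schwartz function and $|\ip{\pi(z)\varphi}\varphi|\le Cce^{-|z|}$. Like every Parseval window on $M^{-1}\Delta$, it has squared norm $c$. Let the $\varphi_i$ be its shifts by $M^n$ representatives of $M^{-1}\Delta/\Delta$ of length at most $CR$.
\end{proof}

Suppose that $\theta=\eta+\rho$, where $\eta=S^TJS$ is invertible, and that $W$ is a finite-dimensional $\rho$-representation. Then $U_l=\pi(Sl)\otimes W_l$ is a $\theta$-representation. Let $\zeta_1,\dots,\zeta_r$ be vector-valued Schwartz functions such that $\{U_l\zeta_i\}$ is a Parseval frame. Its analysis operator $\mathcal C$ is an isometry into $\ell^2(\Z^n)^r$ that intertwines $U$ and $\lambda$. Put
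\[
 t=\sum_i\|\zeta_i\|^2,\qquad \Omega=-\sum_{a<b}(\eta^{-1})_{ab}\,\be_a\wedge\be_b .
\]

\begin{lemma}\label{lem:heisenberg}
The projection $\mathcal C\mathcal C^*$ is smooth, and $\ch(\mathcal C\mathcal C^*)=te^\Omega$. Suppose further that $V$ is a unital representation of $A_{\theta'}$ that commutes with $U$ and has the form $V(u_k)=\pi(SYk)\otimes W'_k$, with $Y\in GL_n(\R)$. Then $\psi(x)=\mathcal CV(x)\mathcal C^*$ defines a $*$-homomorphism $A^\infty_{\theta'}\to M_r(A_\theta^\infty)$, and
\begin{align}
 \widehat{\psi(u_k)_{ii'}}(l)&=\ip{V(u_k)\zeta_{i'}}{U_l\zeta_i},\label{eq:coeff}\\
 \ch\psi(P)&=t\,e^\Omega\wedge Y_*\ch P\label{eq:chern}
\end{align}
for every smooth projection $P$. Here $Y_*$ is the action of $Y$ on $\bigwedge\R^n$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:coeff} is the definition of $\mathcal C$. Its right side decreases rapidly in $l-Yk$, which gives smoothness.

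The value $\tau(\psi(x))=\sum_i\ip{V(x)\zeta_i}{\zeta_i}$ does not depend on the Parseval family. Indeed, if $\mathcal C'$ is a second analysis operator, then
\[
 \tau(\mathcal CV(x)\mathcal C^*)=\tau(\mathcal C\mathcal C'^*\cdot\mathcal C'V(x)\mathcal C^*)=\tau(\mathcal C'V(x)\mathcal C'^*).
\]
Replacing each $\zeta_i$ by $\pi(Sz)\zeta_i$ multiplies $\tau(\psi(u_k))$ by $e(Yk\cdot\eta z)$. Since $z$ is arbitrary, $\tau\circ\psi=t\tau$.

Let $\nabla_a$ be the generator of $y\mapsto\pi(yS\eta^{-T}\be_a)\otimes1$, $y\in\R$. On Schwartz functions,
\[
 [\nabla_a,\pi(Sz)]=2\pi iz_a\pi(Sz),\qquad[\nabla_a,\nabla_b]=-2\pi i(\eta^{-1})_{ab}.
\]
Thus $[\nabla_a,V(x)]=V(\partial'_ax)$ with $\partial'_a=\sum_cY_{ac}\partial_c$. The operators $\mathcal CV(P)\nabla_a\mathcal C^*$ form a connection for $\psi(P)$, with commutators
\[
 -2\pi i(\eta^{-1})_{ab}\,\psi(P)+\psi\bigl(P[\partial'_aP,\partial'_bP]\bigr).
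\]
Exponentiating and taking the trace gives \eqref{eq:chern}. The computation for $P=1$ does not involve $V$ and proves the first assertion.
\end{proof}

For a lattice $\Lambda=G\Z^n$, take $S=G$, $\rho=0$, and the windows of Lemma~\ref{lem:gauss}. We obtain an isometry $\mathcal C_\Lambda$ on $L^2(\R^d)$ and a smooth projection $P_\Lambda=\mathcal C_\Lambda\mathcal C_\Lambda^*$ with
\begin{equation}\label{eq:PLambda}
 \ch P_\Lambda=\covol(\Lambda)\,e^\Omega,\qquad\Omega\ne0 .
\end{equation}

\subsection{Families at a growing scale}

A \emph{family} is indexed by a countable set. Each index carries a scale $L\ge1$, and only finitely many indices have scale below any given bound. We usually suppress the index. An estimate $a\le L^{o(1)}$ means that $a\le C_\eps L^\eps$ for every $\eps>0$, uniformly in the index. An equality $a=L^{c+o(1)}$ includes the corresponding lower bound. A quantity is \emph{negligible} if it is $O(L^{-M})$ for every $M$.

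Consider a family $x$ of smooth matrices with at most $L^{o(1)}$ rows and columns. The matrix $\theta$ may depend on the index. We call the family
\begin{itemize}
\item \emph{moderate} if $\|x\|_{m,1}\le L^{o(1)}$ for every $m$;
\item \emph{sparse} if $\|x\|_{m,L}\le L^{o(1)}$ for every $m$;
\item \emph{localized} if there is $C$ such that $\|x\|_{m,L}\le L^{C+o(1)}$ for every $m$.
\end{itemize}
Each class is contained in the next. Each is closed under sums, products, and adjoints, and is unchanged when $L$ is replaced by $L^{1+o(1)}$.

\begin{lemma}\label{lem:families}
\leavevmode
\begin{enumerate}
\item If $x$ is localized and $\eps>0$, the part of its Fourier series with $|k|>L^{1+\eps}$ is negligible in every norm $\|\cdot\|_{m,1}$.
\item Let $x=x^*$ be uniformly bounded in operator norm, and let $f\in C^\infty(\R)$. If $x$ is moderate, respectively localized, then so is $f(x)$.
\end{enumerate}
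\end{lemma}

\begin{proof}
The norm in (a) is at most $L^{m-\eps m'}\|x\|_{m+m',L}$ for every $m'$.

For localized $x$, part (a) and Bernstein's inequality give $\|\partial^\beta x\|\le L^{|\beta|+o(1)}$. By \eqref{eq:calculus}, $f(x)$ satisfies the same bounds. Its coefficients are therefore at most $L^{o(1)}(1+|k|/L)^{-m}$ for every $m$, so it is localized with $C=n$. For moderate $x$, all derivatives of $x$, and hence of $f(x)$, have norm at most $L^{o(1)}$.
\end{proof}

\part{The Chern obstruction and critical nonexistence}

This part shows that a window on the critical curve would force the first Chern numbers of $P_\Lambda$ to vanish.

\section{Critical nonexistence for arbitrary lattices}\label{sec:obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
By \eqref{eq:embedding}, $M^\infty_s\subset M^2_1$ for $s>d+1$. It therefore suffices to exclude a frame window $g\in L^2\cap M^p_{s}$ with $p<\infty$ and $s=s_*(p)$.

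\step{Step 1: the window as a column over $\mathcal M_\theta$.}
Compose the synthesis operator of $g$ with $\mathcal C_\Lambda$. The result is a column $x$ over $\mathcal M_\theta$ with $\widehat x=\mathcal C_\Lambda g\in\ell^p_s$. Its range is closed, with range projection $P_\Lambda$. Since $\tau(P_\Lambda)=1$, the support projection of $x$ has trace one and is the identity. Thus $x^*x\ge a$ for some $a>0$.

\step{Step 2: smoothing.}
Fix $\chi\in C_c^\infty(\R^n)$ equal to one on the unit ball, and put
\[
 x_L=P_\Lambda\sum_k\chi(k/L)\widehat x(k)u_k .
\]
The sum is a convolution of $x$ with a dilated Schwartz function under the $\R^n$-action. Hence $\|x_L\|\le C$ and $\|\partial_bx_L\|\le CL$. With $q=\max\{2,p'\}$ we claim that
\begin{equation}\label{eq:approx}
 \|x-x_L\|_q=o(L^{-2/q}).
\end{equation}
For $p\le2$ this follows from the Hausdorff--Young inequality, since $s=2/q$. For $p>2$, H\"older's inequality gives
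\[
 \|\widehat x\mathbf 1_{|k|>L}\|_{\ell^2}\le CL^{-s+n(1/2-1/p)}\|\widehat x\mathbf 1_{|k|>L}\|_{\ell^p_s}=o(L^{-1}).
\]

\step{Step 3: the defect has trace $o(L^{-2})$.}
Let
\[
 B=\mathbf 1_{[0,a/4]}(x_L^*x_L),\qquad B'=P_\Lambda\mathbf 1_{[0,a/4]}(x_Lx_L^*).
\]
On the range of $B$, the operator $x-x_L$ is bounded below by $\sqrt a/2$. If $p=1$, then $B=0$ for large $L$. Otherwise $\tau(B)\le(2/\sqrt a)^q\|x-x_L\|_q^q$. In both cases \eqref{eq:approx} gives $\tau(B)=o(L^{-2})$. The projections $1-B$ and $P_\Lambda-B'$ are equivalent by polar decomposition, so $\tau(B')=\tau(B)$.

\step{Step 4: comparison of Chern numbers.}
Choose real $f_1,f_2\in C^\infty(\R)$ with $f_1(t)^2+tf_2(t)^2=1$ for $t\ge0$ and $f_1(t)=0$ for $t\ge a/4$. The column
\[
 y_L=\begin{pmatrix}f_1(x_L^*x_L)\\ x_Lf_2(x_L^*x_L)\end{pmatrix}
\]
is a smooth isometry. Therefore $\Pi_L=y_Ly_L^*$ has Chern character $1$. The difference $D_L=\Pi_L-(0\oplus P_\Lambda)$ has diagonal blocks $f_1(x_L^*x_L)^2$ and $-P_\Lambda f_1(x_Lx_L^*)^2$, and lower left block $x_L(f_1f_2)(x_L^*x_L)$. Hence it is supported under $B\oplus B'$, and $\|D_L\|_2\to0$.

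By \eqref{eq:calculus}, $\|\partial_bD_L\|\le CL$. This derivative is a norm limit of difference quotients, each of norm at most $CL$ and with support of trace at most $4\tau(B)$. Consequently,
\[
 \|\partial_bD_L\|_2^2\le CL^2\tau(B)\longrightarrow0 .
\]
Since $\|\Pi_L\|=1$, it follows that
\[
 0=\tau\bigl(\Pi_L[\partial_b\Pi_L,\partial_c\Pi_L]\bigr)\longrightarrow\tau\bigl(P_\Lambda[\partial_bP_\Lambda,\partial_cP_\Lambda]\bigr)
\]
for all $b,c$. This contradicts \eqref{eq:PLambda}.
\end{proof}

\part{Multiscale constructions on Diophantine lattices}

This part represents a $K$-theory class of trace zero by projections of trace $L^{-2+o(1)}$ at frequency $L$, and embeds these projections with control of their Fourier coefficients. Except in Section~\ref{sec:K}, we fix a Diophantine matrix $\theta$ of size $n=2d\ge4$.

\section{Renormalization of the noncommutative torus}\label{sec:renorm}

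\subsection{Reduced hyperbolic bases}

Let $\mathcal O$ be the group of linear maps of $\R^n\oplus\R^n$ that preserve $\mathfrak q(k,m)=k\cdot m$, and let $\mathcal O_\Z$ be its subgroup of integer matrices. In block form, an element and its inverse are
\[
 H=\begin{pmatrix}\mathsf a&\mathsf b\\\mathsf c&\mathsf d\end{pmatrix},\qquad
 H^{-1}=\begin{pmatrix}\mathsf d^T&\mathsf b^T\\\mathsf c^T&\mathsf a^T\end{pmatrix}.
\]
For $L\ge1$, the map $\mathsf G_L(k,m)=(k/L,\,L(m-\theta k))$ belongs to $\mathcal O$.

\begin{lemma}\label{lem:reduction}
For each $L\ge1$ there is $\gamma\in\mathcal O_\Z$ such that the blocks $\mathsf b,\mathsf d$ of $H=\mathsf G_L\gamma$ are invertible and
\[
 R(L):=\max\{\|H\|,\|\mathsf b^{-1}\|,\|\mathsf d^{-1}\|\}\le L^{o(1)} .
\]
\end{lemma}

\begin{proof}
\step{Step 1: a short hyperbolic basis.}
The lattice $\mathsf G_L\Z^{2n}$ has covolume one. By \eqref{eq:dio-theta}, its nonzero vectors have length at least $L^{-o(1)}$. Minkowski's second theorem gives a basis of vectors of length at most $L^{o(1)}$. In this basis, $\mathfrak q$ has integer coefficients of size at most $L^{o(1)}$, and its polar form $\mathfrak b(x,y)=\mathfrak q(x+y)-\mathfrak q(x)-\mathfrak q(y)$ is unimodular.

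By Cassels' theorem \cite{Cassels}, an isotropic integral quadratic form in a fixed number of variables has a nonzero integer zero bounded by a polynomial in the size of its coefficients. We thus find a primitive lattice vector $x$ with $\mathfrak q(x)=0$ and $|x|\le L^{o(1)}$. Unimodularity and B\'ezout's identity give a lattice vector $y$ with $\mathfrak b(x,y)=1$ and $|y|\le L^{o(1)}$. Replacing $y$ by $y-\mathfrak q(y)x$ makes $\mathfrak q(y)=0$.

The orthogonal complement of $x,y$ in the lattice is unimodular, and it is split over $\mathbb Q$ by Witt cancellation. It is generated by the projections of the basis vectors, so it again has a basis of length at most $L^{o(1)}$. After $n$ steps we obtain a basis of hyperbolic pairs. These vectors are the columns of a matrix $H=\mathsf G_L\gamma$ with $\gamma\in\mathcal O_\Z$ and $\|H^{\pm1}\|\le L^{o(1)}$.

\step{Step 2: transversality.}
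Put $\mathcal V_1=H^{-1}(\R^n\oplus0)$ and $\mathcal V_2=H^{-1}(0\oplus\R^n)$. The maximal isotropic subspaces form a compact manifold with two components. As $n$ is even, transversal subspaces lie in the same component. After exchanging the two vectors of one hyperbolic pair if necessary, $\mathcal V_1$ and $\mathcal V_2$ lie in the component of $0\oplus\R^n$.

The graphs $\{(\mathsf Nm,m):m\in\R^n\}$ of skew-symmetric matrices $\mathsf N$ are dense in that component. Transversality of such a graph to a given member of the component is thus the nonvanishing of a nonzero polynomial in $\mathsf N$. Hence some integer $\mathsf N$ gives a graph transversal to both $\mathcal V_1$ and $\mathcal V_2$. By compactness, $\mathsf N$ can be taken from a finite set depending only on $n$, with a uniform lower bound for the two angles. Replace $\gamma$ by $\gamma\left(\begin{smallmatrix}I&\mathsf N\\0&I\end{smallmatrix}\right)$. The new blocks satisfy $|\mathsf bm|,|\mathsf dm|\ge c\|H^{-1}\|^{-1}|m|$.
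\end{proof}

Choose a nonincreasing function $\eps(L)\le1/10$ tending to zero so slowly that $\eps(L)\log L\to\infty$ and $R(L)\le L^{\eps(L)^2}$ for large $L$. Put $L_0=1$, take $L_1$ large, and define
\[
 L_{j+1}=L_j^{1+\eps(L_j)}\quad(j\ge1),\qquad \kappa_j=L_{j+1}/L_j\quad(j\ge0).
\]
Then $\kappa_j\ge2$ and
\[
 \kappa_j\to\infty,\qquad\kappa_j\le L_j^{o(1)},\qquad R(L_j),\,R(L_{j+1})\le\kappa_j^{o(1)} .
\]
We will use repeatedly that
\begin{equation}\label{eq:products}
 j\le L_j^{o(1)},\qquad\max_{i\le j}\kappa_i\le L_j^{o(1)},\qquad
 \prod_{i\le j}c_i\le L_j^{o(1)}\quad\text{whenever }1\le c_i\le\kappa_i^{o(1)} .
\end{equation}

\subsection{Two homomorphisms at each scale}

\begin{proposition}\label{prop:renorm}
There are skew-symmetric matrices $\theta_j$ with $\theta_0=\theta$, positive integers $N_j=\kappa_j^{d+o(1)}$ and $r_j\le\kappa_j^{o(1)}$, and $*$-homomorphisms
\[
 \psi_j^0,\psi_j^1:A^\infty_{\theta_{j+1}}\longrightarrow M_{r_j}(A^\infty_{\theta_j})
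\]
with the following properties.
\begin{enumerate}
\item For each $m$ and $\nu\in\{0,1\}$, one has $\|\psi_j^\nu(x)\|_{m,\kappa_jT}\le\kappa_j^{o(1)}\|x\|_{m,T}$, uniformly in $x$ and $T\ge1$.
\item There are partial isometries $\sigma_j$ over $A^\infty_{\theta_j}$ with $\|\sigma_j\|_{m,1}\le\kappa_j^{C_m}$ and
\[
 \sigma_j^*\sigma_j=\psi_j^0(1)^{\oplus N_j},\qquad\psi_j^1(x)=\sigma_j\,\psi_j^0(x)^{\oplus N_j}\sigma_j^* .
\]
\item The composition $\Theta_j=\psi_0^0\circ\dots\circ\psi_{j-1}^0$ induces an isomorphism on $K_0$, and $\tau(\Theta_j(1))=L_j^{-d+o(1)}$. If $v\in K_0(A_\theta)$ and $\tau(v)=0$, then
\[
 |\ch(\Theta_j)_*^{-1}v|\le L_j^{d-2+o(1)} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H_j=\mathsf G_{L_j}\gamma_j$ be given by Lemma~\ref{lem:reduction} for $j\ge1$. Put $\gamma_0=I$ and $H_0=\mathsf G_1$, so that $\mathsf b_0=0$ and $\mathsf d_0=I$. Define $\theta_j=\mathsf c_j^T\mathsf d_j^{-T}$. Its graph is the isotropic subspace $H_j^{-1}(\R^n\oplus0)$. Hence $\theta_j$ is skew-symmetric, $\theta_0=\theta$, and
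\begin{equation}\label{eq:graph}
 H_j(k,\theta_jk)=(\mathsf d_j^{-T}k,0).
\end{equation}
In Steps 1--3 we fix $j$ and write $\kappa=\kappa_j$.

\step{Step 1: a rational approximation of $\theta_j$.}
Write
\[
 \begin{pmatrix}\mathsf A&\mathsf B\\\mathsf C&\mathsf D\end{pmatrix}
 =\gamma_j^{-1}\gamma_{j+1}=H_j^{-1}\begin{pmatrix}\kappa I&0\\0&\kappa^{-1}I\end{pmatrix}H_{j+1},
 \qquad Y=\kappa\,\mathsf d_j^T\mathsf d_{j+1}^{-T}.
\]
Multiplying out and using \eqref{eq:graph} gives
\begin{equation}\label{eq:blocks}
 \begin{aligned}
 \mathsf B&=\kappa\,\mathsf d_j^T\mathsf b_{j+1}+\kappa^{-1}\mathsf b_j^T\mathsf d_{j+1},&\qquad
 \mathsf A+\mathsf B\theta_{j+1}&=Y,\\
 \mathsf D-\theta_j\mathsf B&=Y^{-T},&
 \mathsf C+\mathsf D\theta_{j+1}&=\theta_jY .
 \end{aligned}
\end{equation}
The first term of $\mathsf B$ dominates the second. Thus $\mathsf B$ is invertible, and all singular values of $\mathsf B$ and $Y$ are $\kappa^{1+o(1)}$. Put
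\[
 \rho=\mathsf D\mathsf B^{-1},\qquad\eta=\theta_j-\rho=-Y^{-T}\mathsf B^{-1}.
\]
Both matrices are skew-symmetric, and the singular values of $\eta$ are $\kappa^{-2+o(1)}$. The orthogonal normal form of $\eta$ gives $\eta=S^TJS$, where $S$ has singular values $\kappa^{-1+o(1)}$. From \eqref{eq:blocks}, $\mathsf B^T\rho=-\mathsf D^T$, and $\mathsf B^T\mathsf C+\mathsf D^T\mathsf A=I$ we obtain
\begin{equation}\label{eq:commute}
 \eta Y+\rho\mathsf A=\mathsf C,\qquad
 Y^T\eta Y+\mathsf A^T\rho\mathsf A=\mathsf A^T\mathsf C-\theta_{j+1}.
\end{equation}

\step{Step 2: the homomorphisms.}
Since $(k,\rho k)=\gamma_j^{-1}\gamma_{j+1}(0,\mathsf B^{-1}k)$, the lattice $\Gamma=\{k\in\Z^n:\rho k\in\Z^n\}$ equals $\mathsf B\Z^n$. By the alternating Smith normal form, there is an irreducible $\rho$-representation $W$ by tensor products of clock and shift matrices. Its dimension is
\[
 N=N_j=|\det\mathsf B|^{1/2}=\kappa^{d+o(1)} .
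\]
The operators $W_l$ with $l\in\Gamma$ are scalar, and representatives of $\Z^n/\Gamma$ give an orthogonal basis of $M_N(\C)$. A joint unit eigenvector $\mathbf w$ of the clock matrices satisfies $|\ip{W_l\mathbf w}{\mathbf w}|=\mathbf 1_{\Gamma'}(l)$, where $\Gamma'\supset\Gamma$ is a lattice with $[\Gamma':\Gamma]=N$.

Put $U_l=\pi(Sl)\otimes W_l$. By \eqref{eq:commute}, the operators $\pi(SYk)\otimes W_{\mathsf Ak}$ commute with $U$ and, up to signs, form a $(-\theta_{j+1})$-representation. They define a representation $V$ of $A_{\theta_{j+1}}$. We let $U$ and $V$ act on $L^2(\R^d)\otimes\C^N$, and also on $L^2(\R^d)\otimes\C^N\otimes\C^N$, trivially in the last factor.

Lemma~\ref{lem:gauss} applies to $S\Gamma$ with $R\le\kappa^{o(1)}$ and gives windows $\varphi_1,\dots,\varphi_{r_j}$. Define
\[
 \zeta_i^0=N^{-1/2}\varphi_i\otimes\mathbf w,\qquad
 \zeta_i^1=N^{-1/2}\varphi_i\otimes\sum_{a=1}^N\be_a\otimes\be_a .
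\]
Each of these two families generates a Parseval frame under $U$. Indeed, summing the frame operator over $i$ and $l\in\Gamma$ gives the identity in the first tensor factor. Summing over $\Z^n/\Gamma$ then gives the identity in the others, by orthogonality of the $W_l$. Let $\mathcal C^0,\mathcal C^1$ be the analysis operators, and let $\psi_j^0,\psi_j^1$ be the homomorphisms of Lemma~\ref{lem:heisenberg}.

\step{Step 3: the norm estimates.}
Put $z=S(Yk-l)$. By \eqref{eq:coeff}, the coefficient of $\psi_j^\nu(u_k)_{ii'}$ at $l$ has modulus
\[
 |\ip{\pi(z)\varphi_{i'}}{\varphi_i}|\cdot
 \begin{cases}N^{-1}\mathbf 1_{\Gamma'}(\mathsf Ak-l),&\nu=0,\\ \mathbf 1_\Gamma(\mathsf Ak-l),&\nu=1.\end{cases}
\]
Moreover, $1+|l|/(\kappa T)\le\kappa^{o(1)}(1+|z|)(1+|k|/T)$. Since $\Gamma'$ consists of $N$ cosets of $\Gamma$, Lemma~\ref{lem:gauss} proves (a) for $x=u_k$. The triangle inequality gives the general case.

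For (b), set $\sigma_j(f_1,\dots,f_N)=\mathcal C^1\sum_a(\mathcal C^{0*}f_a)\otimes\be_a$. This is an intertwiner and satisfies the two identities. Its coefficients $\ip{\zeta^0_{i'}\otimes\be_a}{U_l\zeta_i^1}$ are bounded by $|\ip{\varphi_{i'}}{\pi(Sl)\varphi_i}|$. Summing over the $N^2$ cosets of $\Gamma$ gives the norm bound.

\step{Step 4: Chern characters.}
We restore the index $j$. The constant in \eqref{eq:chern} for $\psi_j^0$ is
\[
 t_j=N_j^{-1}|\det S\mathsf B|=|\det\eta\mathsf B|^{1/2}=|\det Y_j|^{-1/2}.
\]
The space $\bigwedge^{\rm ev}\R^n$ has dimension $2^{n-1}$, and $(Y_j)_*$ has determinant $(\det Y_j)^{2^{n-2}}$ on it. The linear map in \eqref{eq:chern} therefore has determinant one. By Theorem~\ref{thm:external}(b), it sends one lattice of covolume one into another. Hence it is onto, and $(\psi_j^0)_*$ is an isomorphism.

Put $\overline Y_j=Y_0\cdots Y_{j-1}=L_j\mathsf d_j^{-T}$. Its singular values are $L_j^{1+o(1)}$. Iterating \eqref{eq:chern} gives
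\[
 \ch(\Theta_j)_*a=|\det\overline Y_j|^{-1/2}e^{\overline\Omega_j}\wedge(\overline Y_j)_*\ch a,\qquad
 \overline\Omega_j=\sum_{i<j}(\overline Y_i)_*\Omega_i .
\]
This yields the trace of $\Theta_j(1)$. Since $|\Omega_i|\le\kappa_i^{2+o(1)}$, we have $|\overline\Omega_j|\le L_j^{2+o(1)}$. Solving for $\ch a$ gives
\[
 \ch(\Theta_j)_*^{-1}v=|\det\overline Y_j|^{1/2}\,\exp\bigl(-(\overline Y_j^{-1})_*\overline\Omega_j\bigr)\wedge(\overline Y_j^{-1})_*\ch v .
\]
The first factor is $L_j^{d+o(1)}$, and the second has norm at most $L_j^{o(1)}$. The third has norm at most $L_j^{-2+o(1)}$, because $\ch v$ has no component of degree zero.
\end{proof}

\section{Equivalence of moderate projections}\label{sec:K}

In this section the matrix $\theta$ is arbitrary and may vary within a family.

\begin{proposition}\label{prop:K}
\leavevmode
\begin{enumerate}
\item Let $P,P'$ be moderate families of projections with $[P]=[P']$ in $K_0(A_\theta)$ at every index. There are integers $R\le L^{o(1)}$ and a moderate family of partial isometries from $P\oplus1_R$ to $P'\oplus1_R$.
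\item Every family $a\in K_0(A_\theta)$ with $|\ch a|\le L^{o(1)}$ has the form $[P^+]-[P^-]$ with moderate families of projections $P^\pm$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1: a $C^*$-algebra of families.}
Let $A$ be a family of $C^*$-algebras, each filtered by self-adjoint subspaces $A^{(R)}$ with $A^{(R)}A^{(R')}\subset A^{(R+R')}$. A \emph{polynomial family} is a norm-bounded family $x\in M_R(A^{(R)})$ with $R\le L^{o(1)}$. Let $\mathfrak C(A)$ be the closure of the polynomial families in the $C^*$-product of the algebras $A\otimes\mathcal K$, where $\mathcal K$ denotes the compact operators.

We filter $A_\theta$ by the degree $\sum_a|k_a|$ of $u_k$, and $A\otimes\mathcal K$ by the spaces $M_R(A^{(R)})$. A bijection $\N^2\to\N$ that is polynomially bounded in both directions identifies $\mathfrak C(A\otimes\mathcal K)$ with $\mathfrak C(A)$. It turns the corner embedding into conjugation by an isometric multiplier. The corner embedding is thus an isomorphism in $K$-theory.

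We claim that, for a family of noncommutative tori, the evaluation map
\begin{equation}\label{eq:injective}
 K_*(\mathfrak C(A))\longrightarrow\textstyle\prod K_*(A)\quad\text{is injective}.
\end{equation}
We use induction on the number of generators, which may now be odd. With no generators, $\mathfrak C(\C)$ is the closure of a directed union of products of matrix algebras. Its $K_1$-group vanishes, and projections with equal ranks are equivalent. This proves \eqref{eq:injective} in that case.

\step{Step 2: the Toeplitz extension.}
Write $A=B\rtimes_\alpha\Z$, where $B$ has one generator fewer. The automorphism $\alpha$ preserves degrees. Let $\mathcal T$ be the universal $C^*$-algebra generated by $B$ and an isometry $\mathsf T$ with $\mathsf Tb=\alpha(b)\mathsf T$. It acts faithfully on the Hilbert module $\ell^2(\N_0)\otimes B$, with $b$ acting as $\varrho(b)=\diag(\alpha^{-i}(b))_{i\ge0}$ and $\mathsf T$ as the shift $\mathsf S$. It is an extension of $A$ by $B\otimes\mathcal K$; see \cite{PV,Cuntz}. Give $\mathsf T^ib\mathsf T^{*i'}$ the degree $i+i'+\deg b$.

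Compression from $\ell^2(\Z)\otimes B$ defines a completely contractive section $\mathfrak s:A\to\mathcal T$ that does not increase degrees. If $x\in\mathcal T^{(R)}$ has image $\dot x$ in $A$, then $x-\mathfrak s(\dot x)\in M_{R}(B^{(R)})$. Conversely, the matrix with the single entry $b$ in position $(i,i')$ is $\mathsf T^ib(1-\mathsf T\mathsf T^*)\mathsf T^{*i'}$. It follows that
\begin{equation}\label{eq:toeplitz}
 0\longrightarrow\mathfrak C(B\otimes\mathcal K)\longrightarrow\mathfrak C(\mathcal T)\longrightarrow\mathfrak C(A)\longrightarrow0
\end{equation}
is exact.

\step{Step 3: the map $K_*(\mathfrak C(B))\to K_*(\mathfrak C(\mathcal T))$ is onto.}
Let $E_{ii'}$ be the matrix units on $\ell^2(\N_0)\otimes\mathcal T$. For $0\le t\le1$ put
\[
 \phi_t(b)=\varrho(b),\qquad
 \phi_t(\mathsf T)=\mathsf S(1-E_{00})+\cos(\tfrac{\pi t}2)E_{10}+\sin(\tfrac{\pi t}2)\mathsf TE_{00}.
\]
The second operator is an isometry and satisfies the covariance relation, so $\phi_t$ is a representation of $\mathcal T$.

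Let $x=\sum\mathsf T^ib_{ii'}\mathsf T^{*i'}$ have degree at most $R$, where the $b_{ii'}$ may be matrices. Then $\phi_t(x)$ is a band matrix of width $R$ with entries of degree at most $R$. The difference $\phi_t(x)-\phi_0(x)$ is supported in the first $2R+2$ rows and columns. In the faithful representation of Step~2 we have $b_{ii'}=x_{ii'}-\alpha^{-1}(x_{i-1,i'-1})$, entries with a negative index being zero. Hence $\|b_{ii'}\|\le2\|x\|$, and
\begin{equation}\label{eq:lipschitz}
 \|\phi_t(x)-\phi_{t'}(x)\|\le CR^3\|x\|\,|t-t'| .
\end{equation}
Thus $\phi_t$ maps $\mathfrak C(\mathcal T)$ into the multipliers of $\mathfrak J=\mathfrak C(\mathcal T\otimes\mathcal K)$ and agrees with $\phi_0$ modulo $\mathfrak J$. The pair $(\phi_t,\phi_0)$ is a quasi-homomorphism and induces a map $[\phi_t,\phi_0]$ in $K$-theory.

We show that $[\phi_1,\phi_0]=0$. A given class comes from a $C^*$-subalgebra $\mathfrak E$ generated by finitely many polynomial families. Let $R\le L^{o(1)}$ be an integer bound for their degrees, and put $M=R^3$. By \eqref{eq:lipschitz}, the maps
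\[
 \Phi_t=\bigoplus_{i=0}^{M-1}\phi_{(i+t)/M},\qquad0\le t\le1,
\]
are pointwise norm continuous on $\mathfrak E$. Since $M\le L^{o(1)}$, the pairs $(\Phi_t,\phi_0^{\oplus M})$ form a homotopy of quasi-homomorphisms from $\mathfrak E$ to $\mathfrak C(\mathcal T\otimes\mathcal K\otimes\mathcal K)$. Up to a permutation, $\Phi_0$ and $\Phi_1$ share the summand $\bigoplus_{0<i<M}\phi_{i/M}$. Cancelling it gives $[\phi_1,\phi_0]=0$ on $K_*(\mathfrak E)$.

Now $\phi_1$ is the direct sum of the corner embedding and a homomorphism $\phi'$ acting on the coordinates $i\ge1$. The isomorphism induced by the corner embedding therefore equals $[\phi_0,\phi']$. Both $\phi_0$ and $\phi'$ have matrix entries in $B$, so this map factors through the inclusion $\mathfrak C(B\otimes\mathcal K)\subset\mathfrak J$. Surjectivity follows.

\step{Step 4: completion of the induction.}
Let $z$ lie in the kernel of \eqref{eq:injective}. Its boundary for \eqref{eq:toeplitz} vanishes at every index, and hence is zero by the inductive hypothesis. So $z$ comes from $K_*(\mathfrak C(\mathcal T))$, and by Step~3 it comes from some $z'\in K_*(\mathfrak C(B))$. By Theorem~\ref{thm:external}(c), $z'$ vanishes at every index. Thus $z'=0$, and \eqref{eq:injective} follows.

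\step{Step 5: proof of (a).}
Truncating Fourier series shows that a bounded moderate family belongs to $\mathfrak C(A)$. By \eqref{eq:injective}, $P$ and $P'$ have the same class in $K_0(\mathfrak C(A))$. This algebra is the closure of the directed union of its corners by the projections $1_R$, $R\le L^{o(1)}$. Hence $P\oplus1_R$ and $P'\oplus1_R$ are equivalent in it for some such $R$.

Approximate the partial isometry within $1/10$ by a polynomial family $y$, and put $x=(P'\oplus1_R)\,y\,(P\oplus1_R)$. Then $x$ is moderate, and its polar part implements the same equivalence. The polar part is $xf(x^*x)$ for a fixed smooth $f$, so it is moderate by Lemma~\ref{lem:families}.

\step{Step 6: proof of (b).}
Reducing $\theta$ modulo integer matrices, we may assume that it ranges over a compact set. Near a point $\theta^0$ of this set, fix finitely many smooth projections whose classes generate $K_0(A_{\theta^0})$. Their coefficient sequences define self-adjoint matrices $x$ over $A_\theta$, with $\|x^2-x\|_{1,1}\to0$ as $\theta\to\theta^0$. For $\theta$ near $\theta^0$, the formula
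\[
 \tfrac12+(x-\tfrac12)\bigl(1+4(x^2-x)\bigr)^{-1/2}
\]
defines projections that depend continuously on $\theta$ in $\|\cdot\|_{1,1}$. They are bounded in each $\|\cdot\|_{m,1}$ by \eqref{eq:calculus}. The integer vectors obtained by applying $\mathsf E_\theta^{-1}\ch$ to them are continuous, hence locally constant. By compactness, every class $a$ is an integer combination of boundedly many uniformly smooth projections, with coefficients at most $C|\ch a|$. Taking direct sums proves (b).
\end{proof}

\section{Small defect projections}\label{sec:defect}

At scale $L_j$, a class of trace zero has coordinates of size up to $L_j^{d-2+o(1)}$. When $d>2$, this is too large for Proposition~\ref{prop:K}. We therefore expand the coordinates in the mixed radix given by the $N_i$, and use the maps $\psi_i^1$ to represent the place values.

For $0\le i\le j$ put
\[
 \Psi_{i,j}=\Theta_i\circ\psi_i^1\circ\dots\circ\psi_{j-1}^1,\qquad N_{i,j}=N_i\cdots N_{j-1},
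\]
with $\Psi_{j,j}=\Theta_j$ and $N_{j,j}=1$. The indices $j$ and $(i,j)$ carry the scale $L_j$. By Proposition~\ref{prop:renorm}(a) and \eqref{eq:products},
\begin{equation}\label{eq:Psi}
 \|\Psi_{i,j}(x)\|_{m,L_j}\le L_j^{o(1)}\|x\|_{m,1}.
\end{equation}
The maps $\Psi_{i,j}$ enlarge matrix sizes by the factor $r_0\cdots r_{j-1}\le L_j^{o(1)}$. They thus send moderate families to sparse ones.

Let $i_j$ be the largest $i\le j$ with $L_i^d\le L_j^2$. The sequence $i_j$ is nondecreasing, and $L_{i_j}^d=L_j^{2+o(1)}$ because $d\ge2$. Call a sequence of projections $P_j$ over $A_\theta$ \emph{small} if it is sparse and $P_j\le\Theta_{i_j}(1_{R_j})$ for some $R_j\le L_j^{o(1)}$. By Proposition~\ref{prop:renorm}(c), a small sequence satisfies
\begin{equation}\label{eq:small}
 \tau(P_j)\le L_j^{-2+o(1)} .
\end{equation}

\begin{proposition}\label{prop:defect}
Let $v\in K_0(A_\theta)$ with $\tau(v)=0$. There are small sequences $P_j^+,P_j^-,P_j^0$ with $[P_j^+]-[P_j^-]=v$, and a sparse sequence of partial isometries
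\[
 O_j:\quad P_j^-\oplus P_{j+1}^+\oplus P_j^0\ \longrightarrow\ P_j^+\oplus P_{j+1}^-\oplus P_j^0 .
\]
\end{proposition}

\begin{proof}
Identify two small sequences if a sparse sequence of partial isometries makes them equivalent. The classes form a commutative monoid under direct sum. Let $\mathfrak G$ be its Grothendieck group.

\step{Step 1: digit arrays.}
A \emph{digit array} is a family $a_{i,j}\in K_0(A_{\theta_j})$, $i_j\le i\le j$, with $|\ch a_{i,j}|\le L_j^{o(1)}$. Its \emph{value} is the sequence $\sum_iN_{i,j}a_{i,j}$. Write $a_{i,j}=[P_{i,j}^+]-[P_{i,j}^-]$ as in Proposition~\ref{prop:K}(b). The sequences
\begin{equation}\label{eq:realize}
 P_j^\pm=\bigoplus_{i_j\le i\le j}\Psi_{i,j}(P_{i,j}^\pm)
\end{equation}
are small, since each $\Psi_{i,j}$ factors through $\Theta_{i_j}$. Let $\langle a\rangle\in\mathfrak G$ be their difference. By Proposition~\ref{prop:K}(a) and \eqref{eq:Psi}, it does not depend on the choice of the moderate projections $P_{i,j}^\pm$. In particular, it is additive in $a$.

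For a moderate family of projections $P$ over $A_{\theta_j}$ and $1\le i\le j$, there are sparse equivalences
\begin{equation}\label{eq:carry}
 \Psi_{i-1,j}(P)\ \sim\ \Psi_{i,j}(P)^{\oplus N_{i-1}} .
\end{equation}
Indeed, the two compositions differ only in the factor $\psi_{i-1}^1$ or $\psi_{i-1}^0$. By Proposition~\ref{prop:renorm}(b), the equivalence is implemented, up to permutations, by a direct sum of at most $L_j^{o(1)}$ copies of $\Theta_{i-1}(\sigma_{i-1})$. This family is sparse by \eqref{eq:products} and \eqref{eq:Psi}. It follows from \eqref{eq:carry} that $[P_j^+]-[P_j^-]$ is the image under $(\Theta_j)_*$ of the $j$th term of the value of $a$.

\step{Step 2: the class $\langle a\rangle$ depends only on the value.}
Suppose that $a$ has value zero. Define the carries
\[
 c_{i,j}=-\sum_{i_j\le l\le i}\frac{N_{l,j}}{N_{i,j}}\,a_{l,j}\in K_0(A_{\theta_j}).
\]
The coefficients are integers. Since the value vanishes, $N_{i,j}c_{i,j}=\sum_{l>i}N_{l,j}a_{l,j}$. Hence $|\ch c_{i,j}|\le\sum_{l>i}|\ch a_{l,j}|$, so $c$ is a digit array, and $c_{j,j}=0$. We have $a=c'-c$, where $c'_{i_j,j}=0$ and $c'_{i,j}=N_{i-1}c_{i-1,j}$ for $i>i_j$. By \eqref{eq:carry}, $\langle c'\rangle=\langle c\rangle$. Thus $\langle a\rangle=0$.

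\step{Step 3: the expansion of $v$.}
Put $v_j=(\Theta_j)_*^{-1}v$. Reduce $\theta_j$ modulo integer matrices and use $\mathsf E_{\theta_j}^{-1}\ch$ as integer coordinates on $K_0(A_{\theta_j})$. By Proposition~\ref{prop:renorm}(c), the coordinates of $v_j$ are at most $L_j^{d-2+o(1)}$. On the other hand,
\[
 N_{i_j,j}\ge(L_j/L_{i_j})^dL_j^{-o(1)}\ge L_j^{d-2-o(1)} .
\]
Every integer $m$ can be written as $\sum_{i_j\le i\le j}m_iN_{i,j}$, with $0\le m_i<N_{i-1}$ for $i>i_j$ and $|m_{i_j}|\le1+|m|/N_{i_j,j}$. Expanding each coordinate in this way gives a digit array $a$ with value $(v_j)$. Define $P_j^\pm$ by \eqref{eq:realize}. Then $[P_j^+]-[P_j^-]=v$.

\step{Step 4: consecutive scales.}
We have $\Psi_{i,j+1}=\Psi_{i,j}\circ\psi_j^1$ for $i\le j$, and $\Psi_{j+1,j+1}=\Psi_{j,j}\circ\psi_j^0$. The maps $\psi_j^0,\psi_j^1$ preserve moderate families, since $\kappa_j\le L_j^{o(1)}$. Moderate projections have Chern characters of size at most $L_j^{o(1)}$. As $i_{j+1}\ge i_j$, the shifted sequences $(P^\pm_{j+1})_j$ are again of the form \eqref{eq:realize}, for a digit array $a'$.

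Their difference in $K_0(A_\theta)$ is $v$, and $(\Theta_j)_*$ is injective. Hence $a'$ also has value $(v_j)$, and $\langle a'\rangle=\langle a\rangle$ by Step~2. By the definition of a Grothendieck group, this equality provides $P_j^0$ and $O_j$.
\end{proof}

\section{Random signs and isometric embeddings}\label{sec:embed}

Let $Z$ be a localized family of projections in $M_r(A_\theta^\infty)$, and let $I$ be a family of arcs of the unit circle. Assume that
\begin{equation}\label{eq:setting}
 \tau(Z)\le L^{-2+o(1)},\qquad|I|\ge L^{-o(1)} .
\end{equation}
A row $w$ is \emph{carried by $I$} if $w=\mathbf 1_I(u_{\be_1})w$. Rows carried by disjoint arcs have orthogonal ranges. A family $y\in A_\theta^\infty$ is \emph{spread} if $y=y'+y''$, where $y'$ is localized, $Ly''$ is moderate, and
\[
 \sup_k|\widehat{y'}(k)|\le L^{-d-1+o(1)} .
\]
Spread families are closed under sums and adjoints. In this section we may discard finitely many indices.

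\subsection{Approximate isometries}

We use three inequalities for independent random signs $\epsilon_\alpha$ and an independent copy $\epsilon'_\alpha$. For $2\le q<\infty$, the noncommutative Khintchine inequality \cite{LP} states that
\[
 \E\Bigl\|\sum\epsilon_\alpha c_\alpha\Bigr\|_q^q\le C_q\Bigl(\Bigl\|\sum c_\alpha^*c_\alpha\Bigr\|_{q/2}^{q/2}+\Bigl\|\sum c_\alpha c_\alpha^*\Bigr\|_{q/2}^{q/2}\Bigr).
\]
The decoupling inequality states that, in any normed space,
\[
 \E\Bigl\|\sum_{\alpha\ne\beta}\epsilon_\alpha\epsilon_\beta c_{\alpha\beta}\Bigr\|^q\le C_q\,\E\Bigl\|\sum_{\alpha,\beta}\epsilon'_\alpha\epsilon_\beta c_{\alpha\beta}\Bigr\|^q .
\]
Finally, a polynomial $F$ of degree at most two in the signs, with values in a Hilbert space, satisfies
\begin{equation}\label{eq:chaos}
 \mathbb P\bigl(\|F\|>t\,(\E\|F\|^2)^{1/2}\bigr)\le Ce^{-ct}.
\end{equation}
For the last two, see \cite[Chapter~3]{dPG}.

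\begin{lemma}\label{lem:random}
Suppose that finitely many localized families of $r\times r$ matrices $x$ and of columns $y$ are given, with $\|x\|_2,\|y\|_2\le L^{-1+o(1)}$. There is a localized family of rows $w$, carried by $I$, such that
\[
 \|Zw^*wZ-Z\|\le L^{-1/3}
\]
and all the families $wxw^*$ and $wy$ are spread.
\end{lemma}

\begin{proof}
Let $h\ge0$ be a rescaled smooth bump function of $u_{\be_1}$, supported in $I$ and normalized by $\tau(h^2)=1$. By \eqref{eq:setting}, $h$ is moderate.

\step{Step 1: averaging.}
Fix an even, nonnegative $\chi\in C_c^\infty(\R^n)$ with $\chi(0)=1$. For $T\ge L$, let $\mu$ be the probability measure on $\Z^n$ proportional to $\chi(k/T)$. Then $\|\mu\|_\infty\le CL^{-n}$. The map
\[
 \mathcal E(b)=\sum_k\mu(k)u_kbu_k^*=\sum_k\mu(k)u_k^*bu_k
\]
multiplies $\widehat b(l)$ by $\widehat\mu(\theta l)$, and Poisson summation gives
\[
 |\widehat\mu(\theta l)|\le C_m\bigl(1+T\dist(\theta l,\Z^n)\bigr)^{-m}.
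\]
Fix $\eps>0$. By \eqref{eq:dio-theta}, the points $\theta l$ with $|l|\le L^{1+\eps}$ are $L^{-1-2\eps}$-separated modulo $\Z^n$ for large $L$. Taking $T=L^{1+3\eps}$ and using Lemma~\ref{lem:families}(a), we obtain for large $L$
\begin{equation}\label{eq:dixmier}
 \|\mathcal E(b)-\tau(b)\|_{0,1}\le L^{-d-1},\qquad b=h^2,\ \tr Z,\ \tr x .
\end{equation}
Letting $\eps$ tend to zero slowly, we fix $T=L^{1+o(1)}$, $T\ge L$, for which \eqref{eq:dixmier} holds.

For any $T\ge L$ and any $\eps>0$, the separation also gives $\sum_{|l|\le L^{1+\eps}}|\widehat\mu(\theta l)|\le C_\eps L^{2n\eps}$. Hence every localized family $b\ge0$ in $A_\theta^\infty$ satisfies
\begin{equation}\label{eq:crude}
 \|\mathcal E(b)\|\le L^{o(1)}\bigl(\tau(b)+L^{-2}\bigr).
\end{equation}

\step{Step 2: the random row.}
Define
\[
 w=hw_0,\qquad w_0=\sum_{k\in\Z^n}\sum_{a=1}^r\epsilon_{k,a}\,\mu(k)^{1/2}u_k\,\be_a^T .
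\]
This row is carried by $I$ and is localized, uniformly in the signs. Write $z=wZ=\sum_\alpha\epsilon_\alpha z_\alpha$, where $\alpha=(k,a)$. By \eqref{eq:dixmier},
\begin{equation}\label{eq:squares}
 \begin{aligned}
 \Bigl\|\sum z_\alpha^*z_\alpha-Z\Bigr\|&=\|Z\mathcal E(h^2)Z-Z\|\le L^{-d-1},\\
 \Bigl\|\sum z_\alpha z_\alpha^*\Bigr\|&=\|h\mathcal E(\tr Z)h\|\le L^{-2+o(1)} .
 \end{aligned}
\end{equation}
Fix $q=4n$. Khintchine's inequality and \eqref{eq:chaos} give, respectively,
\begin{equation}\label{eq:moments}
 \E\|z\|_q^q\le L^{o(1)},\qquad\E\|z\|_2^q\le L^{-q+o(1)} .
\end{equation}

\step{Step 3: the operator norm.}
Let $D=z^*z-\sum z_\alpha^*z_\alpha$, and let $z'$ be an independent copy of $z$. Decoupling gives $\E\|D\|_q^q\le C\,\E\|z'^*z\|_q^q$. For fixed $z'$, apply Khintchine's inequality with $c_\alpha=z'^*z_\alpha$. By \eqref{eq:squares} and \eqref{eq:crude},
\[
 \sum c_\alpha c_\alpha^*\le L^{-2+o(1)}z'^*z',\qquad
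 \Bigl\|\sum c_\alpha^*c_\alpha\Bigr\|\le\|\mathcal E(hz'z'^*h)\|\le L^{o(1)}\bigl(\|z'\|_2^2+L^{-2}\bigr).
\]
Together with \eqref{eq:moments}, this yields $\E\|D\|_q^q\le L^{-q+o(1)}$.

The family $D^q$ is localized, and its coefficients are bounded by $\|D\|_q^q$. Summing those with $|k|\le L^2$ shows that $\|D\|^q=\|D^q\|$ is at most $L^{2n+o(1)}\|D\|_q^q$, up to a negligible term. Hence $\E\|D\|^q\le L^{-q/2+o(1)}$. By Markov's inequality and \eqref{eq:squares}, $\|z^*z-Z\|\le L^{-1/3}$ with probability tending to one.

\step{Step 4: the Fourier coefficients.}
The coefficient of $w_0y$ at $l$ is linear in the signs, with second moment
\[
 \sum_{k,a}\mu(k)|\widehat{y_a}(l-k)|^2\le\|\mu\|_\infty\|y\|_2^2\le L^{-2d-2+o(1)} .
\]
The coefficient of $w_0xw_0^*-\mathcal E(\tr x)$ at $l$ is a quadratic form in the signs without diagonal terms. Its second moment is at most
\[
 2\sum_{k,k',a,a'}\mu(k)\mu(k')|\widehat{x_{aa'}}(l-k+k')|^2\le2\|\mu\|_\infty\|x\|_2^2\le L^{-2d-2+o(1)} .
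\]
Apply \eqref{eq:chaos} with $t=\log^2L$ and take a union bound over $|l|\le L^2$. The remaining coefficients are negligible. With probability tending to one, all these coefficients are therefore at most $L^{-d-1+o(1)}$. Multiplication by $h$ preserves this bound. Thus $wy$ is spread. By \eqref{eq:dixmier}, so is $wxw^*$, with second summand $\tau(x)h^2$; here $|\tau(x)|\le r^{1/2}\|x\|_2\le L^{-1+o(1)}$.

For large $L$, some choice of signs satisfies the conclusions of Steps 3 and 4 together.
\end{proof}

\subsection{Exact isometries}

\begin{proposition}\label{prop:embed}
Suppose that finitely many localized families of matrices $x=ZxZ$ and of columns $y=Zy$ are given, uniformly bounded in operator norm. There is a localized family of rows $\iota$, carried by $I$, such that $\iota^*\iota=Z$ and all the families $\iota x\iota^*$ and $\iota y$ are spread.
\end{proposition}

\begin{proof}
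We may assume that the list of matrices $x$ is closed under adjoints. Put $t_0=8(d+1)$ and $\delta=L^{-1/4}$, and split $I$ into $t_0+1$ equal arcs. We choose rows $w_1,\dots,w_{t_0+1}$ carried by these arcs, one after another.

Put $F_0=Z$. Given $F_{t-1}$, apply Lemma~\ref{lem:random} to the matrices $F_{t-1}xF_{t-1}^*$ and to the columns
\[
 F_{t-1}y,\qquad F_{t-1}xF_{t'-1}^*w_{t'}^*\quad(1\le t'<t).
\]
They are localized and bounded, with range under $Z$. Their $2$-norms are thus at most $L^{-1+o(1)}$. Call the resulting row $w_t$, and put
\[
 C_t=\bigl(Z-(1-\delta)Zw_t^*w_tZ\bigr)^{1/2},\qquad F_t=C_tF_{t-1}.
\]
The expression in parentheses, divided by $\delta$, lies within $L^{-1/12}$ of $Z$. So $C_t$ is defined, it is localized by Lemma~\ref{lem:families}(b), and $\|C_t\|\le2L^{-1/8}$. In the same way, the polar part $\widetilde w$ of $w_{t_0+1}Z$ is localized and satisfies $\widetilde w^*\widetilde w=Z$. Define
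\[
 \iota=\sqrt{1-\delta}\,\sum_{t=1}^{t_0}w_tF_{t-1}+\widetilde wF_{t_0}.
\]
The summands have orthogonal ranges, so
\[
 \iota^*\iota=\sum_{t=1}^{t_0}\bigl(F_{t-1}^*F_{t-1}-F_t^*F_t\bigr)+F_{t_0}^*F_{t_0}=Z .
\]
Expand $\iota x\iota^*$ and $\iota y$. A term containing $\widetilde wF_{t_0}$ or its adjoint is localized and has operator norm $O(L^{-d-1})$, so it is spread. Every other term, or its adjoint, is spread by the choice of the $w_t$.
\end{proof}

\part{Assembly and global classification}

This part builds the two windows from the defect projections and shows that the Diophantine hypothesis holds almost everywhere.

\section{Assembly of the modulation-space regions}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:windows}]
By \eqref{eq:PLambda}, the class $v=[P_\Lambda]-[1]$ has trace zero. Take $P_j^\pm$, $P_j^0$, and $O_j$ from Proposition~\ref{prop:defect}, and put $Z_j=P_j^+\oplus P_j^-\oplus P_j^0$. This sequence is small. Choose disjoint arcs $I_j$, $j\ge1$, of length $j^{-2}$.

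\step{Step 1: from embeddings to an orthonormal basis.}
Suppose that for $j\ge j_0$ we have smooth rows $\iota_j$, carried by $I_j$, with $\iota_j^*\iota_j=Z_j$. Together they define an isometry $\iota$ from $\bigoplus_{j\ge j_0}\operatorname{ran}Z_j$ into $\ell^2(\Z^n)$. On this direct sum, $O=\bigoplus_{j\ge j_0}O_j$ is a partial isometry. Its initial space consists of all summands except $P_{j_0}^+$, and its final space consists of all summands except $P_{j_0}^-$. Put
\[
 X=1-\iota\iota^*+\iota O\iota^*\in\mathcal M_\theta,\qquad\Pi^\pm=\iota_{j_0}P_{j_0}^\pm\iota_{j_0}^* .
\]
Then $X^*X=1-\Pi^+$ and $XX^*=1-\Pi^-$. The column $(X,\Pi^+)^T$ is therefore an isometry onto the range of $(1-\Pi^-)\oplus\Pi^+$. This smooth projection has class $[1]+v=[P_\Lambda]$. Since a Diophantine matrix has an irrational entry, Theorem~\ref{thm:external}(d) gives a smooth partial isometry $y$ from it to $P_\Lambda$. Hence
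\[
 \mathcal U=\mathcal C_\Lambda^*\,y\begin{pmatrix}X\\\Pi^+\end{pmatrix}:\ell^2(\Z^n)\longrightarrow L^2(\R^d)
\]
is unitary and intertwines $\lambda_k$ with $\pi(Gk)$, where $\Lambda=G\Z^n$. The window $g=\mathcal U\delta_0$ generates an orthonormal basis. It has the form
\[
 g=\sum_k\widehat X(k)\pi(Gk)g_1+g_2
\]
with Schwartz functions $g_1,g_2$. Consequently, $g\in M_s^p$ whenever $\widehat X\in\ell_s^p$.

Let $x_{jj'}=Z_jx_{jj'}Z_{j'}$ be the blocks of $O-1$. They have norm at most two and vanish unless $|j-j'|\le1$. They form a sparse family at scale $L_j$. Apart from $x_{j_0j_0}$, they do not depend on $j_0$. We have
\begin{equation}\label{eq:X}
 X=1+\sum_{|j-j'|\le1}X_{jj'},\qquad X_{jj'}=\iota_jx_{jj'}\iota_{j'}^* ,
\end{equation}
with convergence in $\|\cdot\|_2$ by \eqref{eq:small}. Each term is smooth, so only large $j$ matter below.

\step{Step 2: the sparse window.}
We have $Z_j\le\Theta_{i_j}(1_{R_j})$ with $R_j\le L_j^{o(1)}$. Put $\beta_j=\log(2jR_jr_0\cdots r_{j-1})$, so that $\beta_j\to\infty$ and $\beta_j=o(\log L_j)$. Let $i=i(j)$ be the first index with
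\[
 \log L_i\ge(\beta_j\log L_j)^{1/2}.
\]
Then $L_i\le L_j^{o(1)}$ and $e^{\beta_j}\le L_i^{o(1)}$, and $i\le i_j$ for large $j$. Hence
\[
 Z_j\le Z_j':=\Theta_i(1_{R_j'}),\qquad R_j'=R_jr_i\cdots r_{i_j-1}\le L_i^{o(1)} .
\]
Give the index $j$ the smaller scale $L_{i(j)}$ for the moment. At this scale $Z_j'$ is sparse, and $Z_j'$ and $I_j$ satisfy \eqref{eq:setting} because $d\ge2$. Proposition~\ref{prop:embed} gives rows $\iota_j'$, carried by $I_j$, with
\[
 \iota_j'^*\iota_j'=Z_j',\qquad\|\iota_j'\|_{m,1}\le L_i^{C+m+o(1)}\le L_j^{o(1)} .
\]
Thus $\iota_j=\iota_j'Z_j$ is sparse at scale $L_j$. Use these rows in Step~1, and call the window $g_{\rm sparse}$.

The family $X_{jj'}$ is sparse. Its coefficients are bounded by $\|X_{jj'}\|_1\le2\tau(Z_j)\le L_j^{-2+o(1)}$. For $1<p<\infty$ and $s\ge0$ we obtain
\[
 \sum_k(1+|k|)^{sp}|\widehat{X_{jj'}}(k)|^p\le L_j^{sp}\,\|\widehat{X_{jj'}}\|_{\ell^\infty}^{p-1}\,\|X_{jj'}\|_{sp,L_j}\le L_j^{sp-2(p-1)+o(1)} .
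\]
Since $L_j\ge2^j$, the coefficients of the series \eqref{eq:X} converge absolutely in $\ell^p_s$ whenever $s<2(1-1/p)$. The case $p=\infty$ follows by taking $p$ large. The case $p=1$ follows from \eqref{eq:embedding} by taking $p_0$ close to one.

\step{Step 3: the spread window.}
Now apply Proposition~\ref{prop:embed} to $Z_j$ at the scale $L_j$. First choose $\iota_j$ for even $j$, using the matrices $x_{jj}$. Then choose $\iota_j$ for odd $j$, using $x_{jj}$ and the columns
\[
 x_{j,j\pm1}\iota_{j\pm1}^*,\qquad x_{j\pm1,j}^*\iota_{j\pm1}^* .
\]
These are localized at scale $L_j$, since $L_{j\pm1}=L_j^{1+o(1)}$. Use the resulting rows in Step~1, and call the window $g_{\rm spread}$.

The family $X_{jj'}$ is spread. By Lemma~\ref{lem:families}(a), for $s\ge0$,
\[
 \sup_k(1+|k|)^s|\widehat{X_{jj'}}(k)|\le L_j^{s-d-1+o(1)}+L_j^{-1+o(1)} .
\]
This is summable in $j$ when $s<d+1$. Hence $g_{\rm spread}\in M_s^\infty$ for these $s$, and \eqref{eq:embedding} gives the range for finite $p$.
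\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:b}]
Clearly (b) implies (a), and Theorem~\ref{thm:obstruction} shows that (a) implies (c). Under (c), use $g_{\rm sparse}$ if $p\le2$ and $g_{\rm spread}$ if $p\ge2$. The corollary is the case $p=2$, combined with Proposition~\ref{prop:generic}.
\end{proof}

\section{Almost every lattice is Diophantine}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
(a) Restrict $G$ to a compact subset of $SL_n(\R)$, and put $\theta=c^2G^TJG$. For a unit vector $\omega$, the vector $\theta\omega$ is a nonzero element of $\omega^\perp$. Let $F\in SL(\omega^\perp)$, extended by $F\omega=\omega$. Replacing $G$ by $GF$ replaces $\theta\omega$ by $F^T\theta\omega$. Since $\dim\omega^\perp\ge2$, the nonzero orbit of $SL(\omega^\perp)$ is open. Thus $G\mapsto\theta\omega$ is a submersion into $\omega^\perp$. By compactness in $G$ and $\omega$, the preimage of a ball of radius $\delta$ has measure at most $C\delta^{n-1}$.

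Fix $\eps>0$ and $k=tk_0$, where $t\in\N$ and $k_0\in\Z^n$ is primitive. Suppose that $|\theta k-m|<|k|^{-1-\eps}$ with $m\in\Z^n$. Then $|m|\le C|k|$. Also $|k\cdot m|=|k\cdot(m-\theta k)|<1$, so $m\perp k$. The lattice $\Z^n\cap k^\perp$ has covolume $|k_0|$ in $k^\perp$ and contains $n-1$ independent vectors of length at most $|k_0|$. There are thus at most $C|k|^{n-1}/|k_0|$ possible vectors $m$. Each of them confines $G$ to a set of measure at most $C|k|^{-(2+\eps)(n-1)}$. The total is at most
\[
 C\sum_{t\ge1}\sum_{k_0}|k_0|^{-1}(t|k_0|)^{-(1+\eps)(n-1)}<\infty .
\]
By the Borel--Cantelli lemma, almost every $G$ admits only finitely many such $k$. The sets on which $\theta k\in\Z^n$ are null, so \eqref{eq:dio-theta} holds almost everywhere.

(b) Here \eqref{eq:dio-theta} is equivalent to the same condition for the two $d\times d$ matrices $cG$ and $cG^T$. For $d\ge2$, the map $G\mapsto G\omega$ is a submersion from $SL_d(\R)$ into $\R^d$. On a compact set, the condition $\dist(cGk,\Z^d)<|k|^{-1-\eps}$ therefore has measure at most $C|k|^{-d(1+\eps)}$, which is summable over $k$. Transposition preserves null sets, and we conclude as in (a).

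(c) Apply Roth's theorem \cite{Roth}, $\dist(\alpha_ik,\Z)\ge c_\eps|k|^{-1-\eps}$ for $k\in\Z\setminus\{0\}$, in each coordinate.
\end{proof}

\section{The multiple-window extension}

\begin{theorem}\label{thm:multi}
Let $\Lambda$ be a Diophantine lattice of integer covolume $Q$, and let $(p,s)\ne(\infty,d+1)$. There are $Q$ windows in $L^2\cap M^p_s$ that together generate a frame on $\Lambda$ if and only if $s<s_*(p)$. In that case the frame can be chosen to be an orthonormal basis in which $Q-1$ of the windows are Schwartz functions. The necessity holds for every lattice of covolume $Q$.
\end{theorem}

\begin{proof}
For necessity, repeat Section~\ref{sec:obstruction} with a matrix $x$ that has one column for each window. Since $\tau(P_\Lambda)=Q=\tau(1_Q)$, Steps 1--3 are unchanged. In Step~4, the projection $\Pi_L$ has Chern character $Q$, and the same contradiction with \eqref{eq:PLambda} follows.

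For sufficiency, construct $X$ and $\Pi^\pm$ as in Section~\ref{sec:assembly}, starting from the trace-zero class $v=[P_\Lambda]-Q[1]$. The smooth projection $1_{Q-1}\oplus(1-\Pi^-)\oplus\Pi^+$ has the class of $P_\Lambda$. Let $y$ be a smooth partial isometry from it to $P_\Lambda$. Then
\[
 \mathcal C_\Lambda^*\,y\left(1_{Q-1}\oplus\begin{pmatrix}X\\\Pi^+\end{pmatrix}\right):\ell^2(\Z^n)^Q\longrightarrow L^2(\R^d)
\]
is a unitary intertwiner. The images of $\delta_0$ in the first $Q-1$ coordinates are Schwartz functions. The last image belongs to $M^p_s$ whenever $\widehat X\in\ell^p_s$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Bekka} B. Bekka, \emph{Square integrable representations, von Neumann algebras and an application to Gabor analysis}, J. Fourier Anal. Appl. 10 (2004).

\bibitem{BCGP} J. J. Benedetto, W. Czaja, P. Gadzi\'nski, and A. M. Powell, \emph{The Balian--Low theorem and regularity of Gabor systems}, J. Geom. Anal. 13 (2003).

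\bibitem{CP} A. Caragea and G. Pfander, \emph{Schwartz-class Gabor windows and the Balian--Low classification}, arXiv:2609.06255.

\bibitem{Cassels} J. W. S. Cassels, \emph{Bounds for the least solutions of homogeneous quadratic equations}, Proc. Cambridge Philos. Soc. 51 (1955).

\bibitem{Connes} A. Connes, \emph{$C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle}, C. R. Acad. Sci. Paris 290 (1980).

\bibitem{Cuntz} J. Cuntz, \emph{$K$-theory and $C^*$-algebras}, in: Lecture Notes in Math. 1046, Springer, 1984.

\bibitem{dPG} V. H. de la Pe\~na and E. Gin\'e, \emph{Decoupling: From Dependence to Independence}, Springer, 1999.

\bibitem{Elliott} G. A. Elliott, \emph{On the $K$-theory of the $C^*$-algebra generated by a projective representation of a torsion-free discrete abelian group}, in: Operator Algebras and Group Representations I, Pitman, 1984.

\bibitem{EE} G. A. Elliott and D. E. Evans, \emph{The structure of the irrational rotation $C^*$-algebra}, Ann. of Math. 138 (1993).

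\bibitem{EL} G. A. Elliott and H. Li, \emph{Morita equivalence of smooth noncommutative tori}, Acta Math. 199 (2007).

\bibitem{ETV} U. Enstad, H. Thiel, and E. Vilalta, \emph{Criteria for the existence of Schwartz Gabor frames over rational lattices}, arXiv:2408.03423.

\bibitem{Gautam} S. Z. Gautam, \emph{A critical-exponent Balian--Low theorem}, Math. Res. Lett. 15 (2008).

\bibitem{Groch} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{GHHK} K. Gr\"ochenig, D. Han, C. Heil, and G. Kutyniok, \emph{The Balian--Low theorem for symplectic lattices in higher dimensions}, Appl. Comput. Harmon. Anal. 13 (2002).

\bibitem{HW} D. Han and Y. Wang, \emph{Lattice tiling and the Weyl--Heisenberg frames}, Geom. Funct. Anal. 11 (2001).

\bibitem{JL} M. S. Jakobsen and F. Luef, \emph{Duality of Gabor frames and Heisenberg modules}, J. Noncommut. Geom. 14 (2020).

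\bibitem{Kama} E. B. Kama, \emph{Orthogonality is free, lattices are not: A sharp Balian--Low theorem via Zak vortices}, arXiv:2612.43835.

\bibitem{LPV} D. G. Lee, F. Philipp, and F. Voigtlaender, \emph{A note on the invertibility of the Gabor frame operator on certain modulation spaces}, J. Fourier Anal. Appl. 29 (2023).

\bibitem{Li} H. Li, \emph{Strong Morita equivalence of higher-dimensional noncommutative tori}, J. Reine Angew. Math. 576 (2004).

\bibitem{Luef} F. Luef, \emph{Projective modules over noncommutative tori are multi-window Gabor frames for modulation spaces}, J. Funct. Anal. 257 (2009).

\bibitem{LP} F. Lust-Piquard and G. Pisier, \emph{Non commutative Khintchine and Paley inequalities}, Ark. Mat. 29 (1991).

\bibitem{MPPT} D. Monaco, G. Panati, A. Pisante, and S. Teufel, \emph{Optimal decay of Wannier functions in Chern and quantum Hall insulators}, Comm. Math. Phys. 359 (2018).

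\bibitem{NO} S. Nitzan and J.-F. Olsen, \emph{A quantitative Balian--Low theorem}, J. Fourier Anal. Appl. 19 (2013).

\bibitem{OY} H. Oyono-Oyono and G. Yu, \emph{On quantitative operator $K$-theory}, Ann. Inst. Fourier 65 (2015).

\bibitem{PV} M. Pimsner and D. Voiculescu, \emph{Exact sequences for $K$-groups and Ext-groups of certain cross-product $C^*$-algebras}, J. Operator Theory 4 (1980).

\bibitem{Rieffel} M. A. Rieffel, \emph{Projective modules over higher-dimensional non-commutative tori}, Canad. J. Math. 40 (1988).

\bibitem{RS} M. A. Rieffel and A. Schwarz, \emph{Morita equivalence of multidimensional noncommutative tori}, Internat. J. Math. 10 (1999).

\bibitem{Roth} K. F. Roth, \emph{Rational approximations to algebraic numbers}, Mathematika 2 (1955).

\bibitem{Schwarz} A. Schwarz, \emph{Morita equivalence and duality}, Nuclear Phys. B 534 (1998).

\end{thebibliography}

\end{document}
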